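\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Integral stability and exact periods]{Integral stability and exact periods for configuration spaces of closed manifolds}
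\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove integral homological stability for the unordered configuration spaces of every closed non-orientable manifold. For closed orientable surfaces of positive genus we show that the integral homology is eventually periodic, and we find the minimal period with coefficients in $\Z$ and in each $\Z/d$. In particular, a closed surface has integral homological stability if and only if it is non-orientable.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a connected topological manifold of dimension $n\ge2$, and let $C_k(M)$ be the space of $k$-element subsets of $M$. If $M$ is not compact, inserting a particle near an end induces an isomorphism $H_i(C_k(M);R)\to H_i(C_{k+1}(M);R)$ for $i\le f(k,M,R)$. Here $f(k,M,R)=k$ if $n\ge3$ and $2$ is invertible in $R$, and $f(k,M,R)=k/2$ otherwise \cite{McD,Seg,RW13,KM15}.

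Closed manifolds behave differently, since $H_1(C_k(S^2))\cong\Z/(2k-2)$ \cite{FV}. Kupers and Miller \cite{KM16} found a period for the homology with $\Z/d$ coefficients which works for all manifolds at once, and the sphere shows that no smaller one does. This paper concerns the period of an individual manifold. Our first result is that it equals $1$ unless the manifold is orientable.

\begin{atheorem}\label{A}
Let $M$ be a closed connected non-orientable manifold, and let $R$ be $\Z/d$ or a subring of $\Q$. Then
\[H_i(C_k(M);R)\cong H_i(C_{k+1}(M);R)\qquad\text{for }i\le f(k,M,R).\]
\end{atheorem}

For orientable manifolds we solve the problem in dimension two, where the answer is arithmetic. For an odd prime $p$, let $G_p$ be the set of integers
\[2(p-1)m+\sum_{s\in I}(2p^s-1)+(p^r-1),\]
where $m\ge0$, $I$ is a finite set of positive integers, and $r\ge0$ is either zero or larger than every element of $I$. This set contains all large integers, and its least positive element is $p-1$. For $g\ge1$, let $N_g$ be the product of $3$ and the primes $p\ge5$ with $g\in G_p$:
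\[\begin{array}{c|ccccccccccccc}
g&1&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
N_g&3&3&3&15&3&21&3&15&15&33&3&1365&21
\end{array}\]

\begin{atheorem}\label{B}
Let $\Sigma$ be the closed orientable surface of genus $g\ge1$. Let $d\ge0$, where $\Z/0=\Z$, and put $N=\gcd(d,N_g)$.
\begin{enumerate}[(i)]
\item If $\gcd(k+g-1,N)=\gcd(k'+g-1,N)$, then
\[H_i(C_k(\Sigma);\Z/d)\cong H_i(C_{k'}(\Sigma);\Z/d)\qquad\text{for }i\le\min(k,k')/2.\]
\item Otherwise, and if $k,k'$ are large in terms of $g$, these groups differ for some $i$ bounded in terms of $g$.
\end{enumerate}
In particular, the minimal eventual period of $H_*(C_k(\Sigma);\Z/d)$ is exactly $\gcd(d,N_g)$.
\end{atheorem}

Together with the example of the sphere, the two theorems show that a closed connected surface has integral homological stability if and only if it is non-orientable. They strengthen the following results.

\begin{itemize}
\item Theorem A of \cite{KM16}, which sharpened periods due to Nagpal \cite{Nag} and to Cantero and Palmer \cite{CP}, reads as follows for closed manifolds.
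\begin{theorem}[Kupers--Miller]\label{KM}
If $n$ is even and $d\mid 2m$, then $H_i(C_k(M);\Z/d)\cong H_i(C_{k+m}(M);\Z/d)$ for $i\le f(k,M,\Z/d)$. If $n$ is odd, the integral homology is stable for $i\le k/2$.
\end{theorem}
Theorem \ref{A} extends the integral statement to all non-orientable manifolds. Theorem \ref{B} replaces a period growing with $d$ by the optimal one, which is bounded independently of $d$. Himes \cite{Him} later constructed chain-level stabilization maps for closed manifolds and used them to prove secondary stability.

\item Theorem A of \cite{CP} contains the following statement.
\begin{theorem}[Cantero--Palmer]\label{CP}
Let $M$ be closed, smooth and even-dimensional, and let $p$ be odd. If $2k-\chi(M)$ and $2k'-\chi(M)$ have the same $p$-adic valuation, then $C_k(M)$ and $C_{k'}(M)$ have isomorphic $\Z_{(p)}$-homology in the stable range.
\end{theorem}
This leaves infinitely many possible stable homologies at each prime. We find at most two for surfaces of positive genus, and decide when there is only one. With field coefficients, Kallel and Salvatore \cite[Theorem 1.8]{KS} had shown that the components of the related space $\mathrm{Map}(\Sigma,S^2)$ have at most two homologies.
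\end{itemize}

Theorem \ref{B} contradicts another assertion of \cite{CP}. Corollary E there, deduced from Theorem D there, states that the $\F_p$-homology is stable when $\chi(M)\equiv1\pmod p$. Remark \ref{examples} works out the counterexample $g=2$, $p=3$. We use only Theorem \ref{CP} from that paper, whose proof is independent of Theorem D.

The proof of Theorem \ref{A} follows \cite{RW13,KM16}. The new step is to correct the stabilization map by a term which deletes a particle. The proof of Theorem \ref{B} uses a presentation due to Randal-Williams \cite{RW24} to reduce the question to the cohomology of the additive group. For surfaces with boundary, such a reduction and the resulting cohomology groups are due to Bianchi and Stavrou \cite{BS}. Lemma \ref{height} and the bound on torsion following from Lemma \ref{rows} are versions of their results, which we derive here from tilting modules.

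One would like to know that integral stability fails for \emph{every} closed orientable manifold of even dimension. We prove this only in dimension two. Our isomorphisms are additive, and we do not claim that they are induced by maps of spaces.

\section{Non-orientable manifolds}
In this section we prove Theorem \ref{A}. Suppose first that $n$ is even, let $M^\circ$ be $M$ with a point removed, and take homology with coefficients in $\Z/p^r$.

A collar of the puncture gives an embedding $(S^{n-1}\times\R)\sqcup M^\circ\hookrightarrow M^\circ$. Hence an integral homology class $b$ of a configuration space of $S^{n-1}\times\R$, or of a chart $\R^n$ in it, acts on $\bigoplus_kH_*(C_k(M^\circ))$ by an operator $t_b$. Let $P$ be the class of one particle, let $S$ be the class of one particle sweeping out $S^{n-1}$, and let $\rho$ generate $H_{n-1}(C_2(\R^n);\Z)\cong\Z$. The following is in \cite[\S9]{RW13} and \cite[\S2]{KM16}.

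\begin{proposition}\label{les}
There is a long exact sequence
\[\cdots\to H_{i+1-n}(C_{k-1}(M^\circ))\xrightarrow{t_S}H_i(C_k(M^\circ))\to H_i(C_k(M))\to H_{i-n}(C_{k-1}(M^\circ))\xrightarrow{t_S}\cdots.\]
For a class $b$ of configurations in $\R^n$, the graded commutator of $t_S$ and $t_b$ is $\pm t_{\phi(b,P)}$, where $\phi$ is the Browder bracket. Moreover $\phi(P,P)=\pm2\rho$.
\end{proposition}

The space $C_3(\R^n)$ has homotopy dimension $2n-2$, and its rational homology lies in degrees $0$ and $n-1$ \cite{CLM}. So $H_{2n-2}(C_3(\R^n);\Z)=0$ and $\phi(\rho,P)=0$. With the right sign for $\rho$, we obtain
\begin{equation}\label{comm}
t_St_P-t_Pt_S=2t_\rho,\qquad t_St_\rho=-t_\rho t_S,\qquad t_Pt_\rho=t_\rho t_P.
\end{equation}

\begin{lemma}\label{delete}
There are maps $\partial\colon H_i(C_k(M^\circ))\to H_{i+1-n}(C_{k-1}(M^\circ))$ with
\[\partial t_S+t_S\partial=2,\qquad\partial t_P=t_P\partial,\qquad\partial t_\rho=-t_\rho\partial.\]
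\end{lemma}

\begin{proof}
Since $M$ is non-orientable, the exact sequence of the pair $(M,M^\circ)$ ends in
\[H^{n-1}(M^\circ;\Z)\to\Z\to\Z/2\to0.\]
The first map is evaluation on $S$, so there is a class $u$ with $u(S)=2$. Configurations with a marked particle form a $k$-fold cover of $C_k(M^\circ)$, and this cover maps to $M^\circ\times C_{k-1}(M^\circ)$. Let $\partial$ be the transfer, followed by this map and by the slant product with $u$.

In a product of two configurations, the marked particle lies in one factor or the other. This gives the Leibniz rule $\partial t_b=t_{\partial b}+(-1)^{|b|}t_b\partial$. Now $\partial S$ is twice the class of the empty configuration, while $\partial P=\partial\rho=0$ because $u$ vanishes on $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $\tau=t_P+t_\rho\partial$, a map $H_i(C_k(M^\circ))\to H_i(C_{k+1}(M^\circ))$. By \eqref{comm} and Lemma \ref{delete},
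\[t_S\tau=(t_Pt_S+2t_\rho)-t_\rho(2-\partial t_S)=\tau t_S.\]
The operator $t_\rho\partial$ commutes with $t_P$, so it acts on the colimit of the groups $H_i(C_k(M^\circ))$ along $t_P$. It is nilpotent there, because $(t_\rho\partial)^m=\pm t_\rho^m\partial^m$ vanishes once $m(n-1)>i$. Thus $\tau$ is invertible on the colimit, and hence is an isomorphism for $i\le f(k,M,\Z/p)$.

If $i$ is in this range for $k$, then $i+1-n$ is in this range for $k-1$. So $\tau$ identifies the kernels and cokernels of $t_S$ which appear in Proposition \ref{les}. Therefore $H_i(C_k(M);\Z/p^r)$ and $H_i(C_{k+1}(M);\Z/p^r)$ have the same order for all $r$.

As in \cite{KM16}, these orders suffice. In terms of the finitely generated integral groups $H_i$, they equal $|H_i/p^r|\cdot|H_{i-1}[p^r]|$, so they determine $H_i\otimes\Z_{(p)}$ by induction on $i$. The theorem follows from universal coefficients. For odd $n$ one has $t_St_P=t_Pt_S$ \cite[\S2]{KM16}, and the same argument applies with $\tau=t_P$.
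\end{proof}

\section{A chain model for surfaces}
In this section we reduce Theorem \ref{B} to algebra. All objects are bigraded by \emph{particle number} $q$ and \emph{degree} $i$.

Let $U=\mathbb G_a$ have coordinate $t$ of bidegree $(q,i)=(2,2)$. A representation of $U$ is a locally nilpotent module over the divided power algebra $\Gamma[y]$, with $t$ acting by $\sum t^j\gamma_j(y)$. Write $C^*(U,-)$ for the cobar complex, in which cohomological degree $j$ contributes $-j$ to $i$. The cocycle $t$ defines a class $w\in H^1(U,\Z)$ of bidegree $(2,1)$.

Let $K=\Lambda[e_1,\dots,e_{2g}]\otimes\Gamma[b_1,\dots,b_{2g}]$, with $e_j$ in bidegree $(1,1)$ and $b_j$ in bidegree $(2,2)$. It carries the Koszul differential $\delta\gamma_m(b_j)=e_j\gamma_{m-1}(b_j)$, and multiplication by $\omega=\sum e_{2j-1}e_{2j}$. Let $Y$ be the graded dual of $K$, and write $\delta$ and $\omega$ also for the transposed operators. Put
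\[L=Y[P]\oplus\epsilon Y[P],\qquad\Omega=\omega+a\partial_P.\]
Here $P$ has bidegree $(1,0)$, $\epsilon$ has bidegree $(1,2)$, and $a$ is the operator with $a(\epsilon z)=z$ and $a(z)=0$ for $z\in Y[P]$.

\begin{proposition}\label{model}
Give $L$ the differential $2a\delta$, and let $U$ act by $e^{2t\Omega}$. Then the part of $C^*(U,L)$ with particle number $k$ computes $H_*(C_k(\Sigma);\Z)$.
\end{proposition}

\begin{proof}
Let $\cS$ be the simplicial commutative ring of singular chains on $\coprod_k\mathrm{Sym}_k(\Sigma)$. Let $\cS'$ be a copy with doubled particle number, and let $\Delta\colon\cS'\to\cS$ double each point. By \cite[Theorem 1.1]{RW24}, the reduced chains of the one-point compactifications of the $C_k(\Sigma)$ are given by $\cS\otimes^{\mathbb L}_{\cS'}\Z$. Since $C_k(\Sigma)$ is an oriented $2k$-manifold, the dual of this complex computes $H_*(C_k(\Sigma))$, with dimension $m$ corresponding to degree $2k-m$.

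The homology of $\cS$ is the free divided power algebra $\Z[a]\otimes\Lambda[e_j]\otimes\Gamma[\sigma]$ on $H_*(\Sigma)$ \cite{Mil}. Call the corresponding generators for $\cS'$ by the names $a',e_j',y$. In a suitable symplectic basis, the diagonal of $\Sigma$ gives
\[\Delta a'=a^2,\qquad\Delta e'_j=2ae_j,\qquad\Delta y=2(\omega+a\sigma).\]
The normalized chains of a simplicial commutative ring form a commutative differential graded algebra with divided powers \cite{Car}. Choosing cycles for the generators therefore gives multiplicative quasi-isomorphisms from $H_*(\cS)$ and $H_*(\cS')$ to these chains. The two resulting maps from $H_*(\cS')$ to the chains of $\cS$ send the generators to homologous cycles. By freeness they lift jointly to the chains of the path ring $\cS^{\Delta^1}$, so they define equivalent module structures. We may thus replace $\cS$ and $\cS'$ by their homology.

Now $\Z[a]$ is free over $\Z[a']$. The Koszul resolution over $\Lambda[e'_j]$ turns the derived tensor product into
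\[\big(\Z[a]/a^2\otimes\Gamma[\sigma]\otimes K,\ 2a\delta\big)\otimes^{\mathbb L}_{\Gamma[y]}\Z.\]
The left factor is dual to $L$, with $\partial_P$ the transpose of $\sigma$. Dualizing the bar construction gives the result.
\end{proof}

Until the last step of the proof of Theorem \ref{B}, the prime $p$ is odd and $R$ is $\F_p$ or the ring $\Z_p$ of $p$-adic integers. Rescaling $t$ and the $b_j$ removes the factors of $2$. Let $U$ act on $Y$ by $e^{t\omega}$. Since $e^{t\Omega}=e^{t\omega}(1+ta\partial_P)$, the complex $C^*(U,L)$ is the cone of $\delta+w\partial_P$ on $C^*(U,Y)[P]$. Here the cochains are taken termwise, without the differential $\delta$.

For any direct summand $Y'$ of $(Y,\delta)$, let $\cC_k(Y')$ be the cone of the operator
\[\theta_k=\delta+(k-1-q)w\qquad\text{on }C^*(U,Y'),\]
where $q$ is the particle number of the input. The part of $C^*(U,L)$ with $k$ particles is the cone of the restriction of $\theta_k$ to a map from the part $q\le k-1$ to the part $q\le k$. The normalized cochains satisfy $q\le2i$, so the five lemma gives
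\begin{equation}\label{stable}
H_i(C_k(\Sigma);R)\cong H_i(\cC_k(Y))\qquad\text{for }i\le k/2.
\end{equation}
As $\delta$ raises $q$ by one and $w$ raises it by two, the components of $\theta_k$ form a zigzag. Multiplying them by units therefore does not change the cone. In particular their signs are immaterial.

Let $V=R\{v,v'\}$ be the standard representation of $SL_2\supset U$, with $t\cdot v'=v'+tv$. It is an extension $0\to R\xrightarrow{\iota}V\xrightarrow{\pi}R\to0$ with class $\pm w$. So for any complex $T$ of representations, the sequence
\begin{equation}\label{Vles}
\cdots\to H^*(U,T)\xrightarrow{\iota}H^*(U,V\otimes T)\xrightarrow{\pi}H^*(U,T)\xrightarrow{w}H^{*+1}(U,T)\to\cdots
\end{equation}
is exact. The complex $[R\xrightarrow{\iota}V\xrightarrow{\pi}R]$ is the exterior algebra $\Lambda V$ with differential $v\wedge-$. Put $Z=[V\xrightarrow{\pi}R]$ and $Z_g=Z^{\otimes g}$.

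\begin{lemma}\label{negligible}
The complex $Y$ is the direct sum of $Z_g$ and complexes of the form $\Lambda V\otimes Y'$. For every summand of this form, $\cC_k(\Lambda V\otimes Y')$ is independent of $k$ up to quasi-isomorphism.
\end{lemma}

\begin{proof}
The complex $Y$ is the $g$th tensor power of the one for genus one. In genus one, $K$ is the direct sum over $m,m'\ge0$ of the spans of
\[e_1\gamma_m(b_1)\gamma_{m'+1}(b_2),\qquad z=\gamma_m(b_1)\gamma_{m'}(b_2),\qquad\omega z,\qquad\delta z.\]
This span is dual to $Z$ if $m=m'=0$, and to a shift of $\Lambda V$ otherwise.

Since $p$ is odd, $w^2=0$. So $w$ lifts along evaluation at $v$ to a class in $H^1(U,V^*)$. Contraction with this class is a nilpotent operator $\nu$ of bidegree $(1,0)$ on $C^*(U,\Lambda V\otimes Y')$. In the derived category it commutes with $w$, and with the right choice of sign $\delta\nu-\nu\delta=-w$. Hence
\[\theta_{k+1}(1+\nu)-(1+\nu)\theta_k=w+\delta\nu-\nu\delta=0.\qedhere\]
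\end{proof}

It remains to study $\cC_k(Z_g)$. The term $Z_g^l$ in \emph{level} $l$, for $0\le l\le g$, is a sum of copies of $V^{\otimes(g-l)}$. We grade its cochains by the \emph{weight} $\mu$ for the diagonal torus of $SL_2$, so that $v,v',t$ have weights $1,-1,-2$. Then $q=g+2l-\mu$. With $X^l_\mu=C^*(U,Z^l_g)_\mu$, the map $\theta_k$ is a sum of zigzags
\begin{equation}\label{zigzag}
\cdots\longleftarrow X^{l-1}_{\mu-3}\xrightarrow{\ \delta\ }X^l_{\mu-2}\xleftarrow{\ cw\ }X^l_\mu\xrightarrow{\ \delta\ }X^{l+1}_{\mu+1}\longleftarrow\cdots,\qquad c=k-1-g-2l+\mu.
\end{equation}

\section{Cohomology of the additive group}
In this section we compute the action of $w$ on the $\delta$-homology of the groups $H^*(U,Z_g^l)$ modulo $p$. Write $H(T)=H^*(U,T/p)$, and write $H^j(T)_\mu$ for its part of cohomological degree $j$ and weight $\mu$.

Recall that $H^*(U,\F_p)=\Lambda[w]\otimes A_1$ \cite[I.4]{Jan}, where $A_r$ is the free graded-commutative algebra on classes $\lambda_s=[t^{p^s}]\in H^1$ and $x_s=\beta\lambda_s\in H^2$ for $s\ge r$. Here $\beta$ is the Bockstein. Both $\lambda_s$ and $x_s$ have weight $-2p^s$, and their degrees are $2p^s-1$ and $2p^s-2$.

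By a \emph{tilting module} we mean a finite sum of $SL_2$-summands of tensor powers of $V$. Such summands lift from $\F_p$ to $\Z_p$.

\begin{lemma}\label{height}
Every indecomposable tilting module $T$ has a \emph{height} $r\ge0$ with the following property. The $A_{r+1}$-module $H(T)$ is free on $H^0(T)\oplus W$, where $H^0(T)$ has weights in $[0,p^{r+1}-2]$ and $W\subset H^1(T)$ has weights in $[-p^{r+1},-2]$. The height is positive exactly when $T/p$ is projective over the first Frobenius kernel of $U$.
\end{lemma}

\begin{proof}
Let $m$ be the highest weight, and choose $r$ with $p^r\le m+1<p^{r+1}$. Donkin's tensor product formula (\cite{Don}, \cite[II.E]{Jan}) gives $T/p\cong Q\otimes(S^cV)^{(r)}$ with $0\le c\le p-2$. Here $(r)$ denotes a Frobenius twist, and $Q$ is projective over the Frobenius kernel $U_r$ and has weights of absolute value at most $2p^r-2$.

The space $Q^{U_r}$ is the image of $\gamma_{p^r-1}(y)$, so its weights lie in $[0,2p^r-2]$. This interval is too short for $U/U_r$ to act non-trivially. Therefore
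\[H(T)=Q^{U_r}\otimes H^*(U/U_r,(S^cV)^{(r)}).\]
The algebra $\Gamma[y]/p$ is the tensor product of the truncated polynomial algebras of height $p$ on the $\gamma_{p^s}(y)$. Of these generators only $\gamma_{p^r}(y)$ acts on $(S^cV)^{(r)}$, by one Jordan block of size $c+1<p$. By the periodic resolution, the second factor is free over $A_{r+1}$ on a class in $H^0$ of weight $cp^r$ and a class in $H^1$ of weight $-(c+2)p^r$.
\end{proof}

It follows that for $j\ge1$ and $T$ of height $r$,
\begin{equation}\label{vanish}
H^j(T)_\mu=0\qquad\text{if }\mu>-2-(j-1)p^{r+1}.
\end{equation}

\begin{definition}
For a monomial $\xi\in A_1$, let $s(\xi)$ be the least index occurring in it, with $s(1)=\infty$. The \emph{rows} of $H(T)$ are the subspaces
\[\xi H^0(T)\quad(\xi=1\text{ or }x_{s(\xi)}\mid\xi)\qquad\text{and}\qquad\xi H^1(T)_{\ge-p^{s(\xi)}}\quad(\text{any }\xi).\]
Their \emph{tops} are $\xi H^0(T)_{p^{s(\xi)}-2}$ and $\xi H^1(T)_{-2}$ respectively; the row $H^0(T)$ has no top. A \emph{top class} is a sum of elements of tops.
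\end{definition}

Rows are preserved by $U$-maps which raise weights, such as $\delta$ and $\iota$.

\begin{lemma}\label{rows}
Let $T$ be a tilting module.
\begin{enumerate}[(i)]
\item $H(T)$ is the direct sum of its rows, and each row vanishes in weights above its top.
\item The image of $w$ consists exactly of the top classes. In particular $\delta w=w\delta=0$, and $w$ vanishes on weights $\mu\not\equiv0\pmod p$.
\item There is a sum of rows $H'$, indexed independently of $T$, on which $\beta$ is injective and for which $H(T)=H^0\oplus H^1\oplus\beta H^1\oplus H'\oplus\beta H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $T$ is indecomposable of height $r$.

(i) If $1\le s\le r$, then \eqref{vanish} shows that $x_s$ kills $H^0$ and $W$, hence all of $H(T)$, and that $\lambda_s$ kills $H^1_{\ge-p^s}$. So the rows with $s(\xi)\le r$ vanish. If $s(\xi)>r$, then
\[H^1_{\ge-p^{s(\xi)}}=W\oplus\bigoplus_{r<s<s(\xi)}\lambda_sH^0.\]
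The rows thus partition the basis given by Lemma \ref{height}, and that lemma also gives the bound on weights.

(ii) By (i), $\iota$ kills top classes, so they lie in the image of $w$ by \eqref{Vles}. Conversely, weights show that $wH^0\subset H^1_{-2}$ and $wW\subset x_{r+1}H^0_{p^{r+1}-2}$. Multiples of these spaces by monomials of $A_{r+1}$ are tops. All tops have weight congruent to $-2$ modulo $p$.

(iii) By weights, $\beta$ kills $H^0$ and $W$, so it acts through $A_{r+1}$. Call $\xi\ne1$ \emph{good} if $\lambda_{s(\xi)}\mid\xi$. Let $H'$ be the sum of the following rows, for $\xi$ good: $\xi H^1_{\ge-p^{s(\xi)}}$; $\xi H^0$ when $x_{s(\xi)}\mid\xi$; and $x_s\xi H^0$ for $s<s(\xi)$. Since $\beta(\lambda_sx_s^m)=x_s^{m+1}$, the augmentation ideal of $A_{r+1}$ is free over $\Lambda[\beta]$ on the good monomials. This accounts for the multiples of $W$. The same ideal is also free on the $\lambda_s$, the good $\xi$ divisible by $x_{s(\xi)}$, and the monomials $\lambda_s\xi$ and $x_s\xi$ with $\xi$ good and $r<s<s(\xi)$. This accounts for the multiples of $H^0$.
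\end{proof}

The inclusion $R\to Z_g$ is a quasi-isomorphism. Let $F^l\subset Z_g$ consist of the levels at least $l$. We obtain a spectral sequence
\[E_1^l=H(Z_g^l)\Longrightarrow H^*(U,\F_p),\qquad d_1=\delta,\]
in which $d_r$ raises level and weight by $r$ and lowers $j$ by $r-1$. The position $(j,\mu)$ contributes to degree $g-j-\mu$ of the abutment. A class of $H(F^l)$ has a \emph{leading term} in $E_1^l$, and we call the elements arising in this way \emph{permanent}.

\begin{proposition}\label{degenerate}
\begin{enumerate}[(a)]
\item Every $d_1$-cycle is the sum of a permanent class and a top class.
\item Every $d_1$-cycle killed by $d_2$ is permanent.
\end{enumerate}
Hence $E_3=E_\infty$, and $d_2$ can only go from weights $\equiv-2$ to weights $\equiv0\pmod p$.
\end{proposition}

\begin{proof}
We induct on $g$, the case $g=0$ being trivial. Write $Z_g=Z\otimes B$ with $B=Z_{g-1}$. A homogeneous cycle is a pair $f=(f',f'')\in H(V\otimes B^l)\oplus H(B^{l-1})$ with $\delta f'=0$ and $\pi f'=\pm\delta f''$.

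We first show that $wf''$ is permanent. We may assume that $f''$ has weight $\equiv0$. Let $\partial$ be the connecting map from $H(B^{l-1})$ to $H(F^lB)$. Since $\delta f'=0$, the class $f'$ lifts to $\tilde f'\in H(V\otimes F^lB/F^{l+2}B)$. In $H(F^lB/F^{l+2}B)$ we then have $\partial f''=\pm\pi\tilde f'+z$, where $z$ comes from $H(B^{l+1})$ and has weight $\equiv2$. Now $w\pi=0$ by \eqref{Vles}, and $wz=0$ by Lemma \ref{rows}(ii). So $d_1$ and $d_2$ kill $wf''$, and it is permanent by (b) for $B$.

The complex $F^lZ_g$ contains $Z\otimes F^lB\simeq F^lB$ with quotient $B^{l-1}$. The connecting map is $\pm w\partial$, which we have just shown to kill $f''$. So some permanent class has second component $f''$. Subtracting it, we may assume in both (a) and (b) that $f''=0$.

For (a), we now have $\pi f'=0$, so $f=\iota x$ with $\iota\delta x=0$. Thus $\delta x$ is a top class. Write $x=x'+x''$, where $x''$ collects the components of $x$ which lie one weight below the top of their row. Then $\iota x''$ is a top class and $\delta x'=0$. By (a) for $B$, and since $\iota$ kills top classes, $\iota x'$ is permanent.

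For (b), lift $f$ to $F^l/F^{l+3}$. The quotient $Z_g/\iota B$ is $[\F_p\xrightarrow{=}\F_p]\otimes B$. Its subquotient $F^l/F^{l+3}$ is an extension of $B^{l-1}$ in level $l$ by $B^{l+2}$ in level $l+2$, up to quasi-isomorphism. The lift of $f$ maps to $f''=0$ in the former, and the latter dies in $F^l/F^{l+2}$. Hence $f=\iota x$ for an $x$ which lifts to $F^lB/F^{l+2}B$, that is, for a cycle $x$. As before, $\iota x$ is permanent.
\end{proof}

We next describe the induced filtration $F^l_g$ of $H^*(U,\F_p)$. Give a monomial $\xi$ a list of \emph{costs}: one cost $1$ for a factor $w$, one cost $2p^s-1$ for a factor $\lambda_s$, and two costs $p^s-1$ for each factor $x_s$. Arrange the costs increasingly, and let $\ell_g(\xi)$ be the length of the longest initial segment with sum at most $g$. The sums of initial segments for monomials of $A_1$ are exactly the elements of $G_p$.

\begin{proposition}\label{filtration}
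The space $F_g^l$ is spanned by the monomials $\xi$ with $\ell_g(\xi)\ge l$.
\end{proposition}

\begin{proof}
We begin by locating leading terms. By \eqref{vanish}, $E_1$ has $j+\mu<0$ whenever $j\ge1$. So a class in $H^l(U,\F_p)$ of degree $i\le g$ lies in $F_g^l$, with a leading term in $H^0_{g-i}$. Next suppose $g=p^s-1+h$ with $h\ge0$. The level zero term of $x_s$ lies in $x_sH^0_g=0$, so $x_s\in F_g^1$, with a leading term in $H^1_{h-p^s}$.

Leading terms multiply under $Z_g\otimes Z_{g'}=Z_{g+g'}$. Given $\xi$, put $l=\ell_g(\xi)$ and let $h$ be $g$ minus the sum of the first $l$ costs. Then $\xi\in F_g^l$. If no cost remains, it has a leading term in the row $H^0$. Otherwise let $c>h$ be the next cost, and let $\xi'$ be the product of the factors after the one to which $c$ belongs. There is a leading term in
\begin{itemize}
\item $\xi'x_sH^0_h$, if $c$ is the first cost of a factor $x_s$;
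\item $\xi'H^1_{h-p^s}$, if $c$ is the second cost of a factor $x_s$;
\item $\xi'\lambda_sH^0_h\subset\xi'H^1_{h-2p^s}$, if $c$ is the cost of $\lambda_s$, where $\lambda_0=w$.
\end{itemize}
In each case this is one weight of one row. It is the top exactly when $h=c-1$, that is, when $\ell_{g+1}(\xi)>l$.

Now induct on $g$, and let $z\in F_g^l$ be homogeneous with leading term $(f',f'')$. Since $F^lZ_g\subset Z\otimes F^{l-1}Z_{g-1}$, the class $z$ lies in $F_{g-1}^{l-1}$ with leading term $\pm wf''$, a top class. After subtracting monomials with $\ell_g\ge l$, we may assume that $z$ is a combination of monomials with $\ell_{g-1}=\ell_g=l-1$. Then $z$ also has a leading term with no top component. If $wf''\ne0$, its weight is $\equiv-2$, so by Proposition \ref{degenerate} the two leading terms differ by a $d_1$-boundary. As $d_1$ preserves rows, $wf''$ is itself a $d_1$-boundary. In either case $z\in F^l_{g-1}$, so $z=0$ by induction.
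\end{proof}

\begin{corollary}\label{wE2}
For $g\ge1$, the map $w\colon E_2\to E_2$ is non-zero if and only if $g\in G_p$. It vanishes unless $\mu\equiv0$ and $l\equiv-g\pmod p$.
\end{corollary}

\begin{proof}
By Proposition \ref{degenerate}, $E_\infty$ is a quotient of $E_2$ in weights $\equiv0$ and a subspace of $E_2$ in weights $\equiv-2$. So we may work in $E_\infty$. For a monomial $\xi\in A_1$ we have $\ell_g(w\xi)=\ell_{g-1}(\xi)+1$. This equals $l=\ell_g(\xi)$ exactly when $g$ is the sum of the first $l$ costs of $\xi$. All of these costs are $\equiv-1\pmod p$.
\end{proof}

\section{Periods}
In this section we prove Theorem \ref{B}. We first lift the information above to $R=\Z_p$, working in the derived category of $\Z_p$-modules. Let $w$ be the map in \eqref{zigzag} with source $X^l_\mu$. Call a multiple of $w$ \emph{removable} if it equals $\alpha\delta+\delta\alpha'$ for some maps $\alpha\colon X^{l+1}_{\mu+1}\to X^l_{\mu-2}[1]$ and $\alpha'\colon X^l_\mu\to X^{l-1}_{\mu-3}[1]$.

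\begin{lemma}\label{lift}
Let $g\ge1$.
\begin{enumerate}[(i)]
\item If $p\nmid\mu$, then $w=0$. If $\mu\ne0$, then $pw=0$. If $\mu=0$, then $pw$ is removable.
\item If $w$ acts as zero on the mod $p$ page $E_2$ in level $l$ and weight $\mu$, then $w$ is removable.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas \ref{height} and \ref{rows}(iii), the cohomology of $X_\mu^l$ is as follows. For $\mu\ge0$ it is free and lies in $H^0$. For $\mu=-1$ it vanishes. For $\mu\le-2$ we have $H^0=0$, $H^1$ is free, and $H^j$ is killed by $p$ for $j\ge2$. In particular $w=0$ when $\mu>0$ or $\mu=-1$. We also use that a map which is zero on mod $p$ cohomology is divisible by $p$.

Suppose $\mu\le-2$. The group of maps $X_\mu^l\to X^l_{\mu-2}[1]$ is killed by $p$, so such maps are determined by their effect modulo $p$. This gives (i). In (ii), linear algebra gives $w=\alpha\delta+\delta\alpha'$ on mod $p$ cohomology, and we must make $\alpha$ and $\alpha'$ integral.

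For a map $\varphi$ of mod $p$ cohomology preserving $j$, the commutator $[\beta,\varphi]$ is induced by an integral map: reduce modulo $p$, apply $\varphi$, and then apply the integral Bockstein. Let $e$ be the projection onto $H'\oplus\beta H'$. Let $h$ be the inverse of $\beta$ on $\beta H'$, and zero on the other summands in Lemma \ref{rows}(iii). Both commute with $\delta$, and $e=\beta h+h\beta$. Hence
\[ew=[\beta,hw]=[\beta,h\alpha]\delta+\delta[\beta,h\alpha'].\]
The remainder $(1-e)w$ is supported on $H^1$ and takes values in $\beta H^1$. So it equals $\alpha_1\delta+\delta\alpha_1'$ for maps $\alpha_1,\alpha_1'\colon H^1\to\beta H^1$. These too have the form $[\beta,\varphi]$, as $H^0$ vanishes in negative weights. This proves (ii).

Suppose $\mu=0$. By \eqref{vanish}, the four complexes displayed in \eqref{zigzag} are equivalent to free modules. Write $\delta_0\colon H^0_0\to H^0_1$ for the right-hand map $\delta$, and $D$ for the cokernel of the left-hand map $H^1_{-3}\to H^1_{-2}$. The maps $H^0_0\to H^1_{-2}$, modulo those of the form $\alpha\delta+\delta\alpha'$, form the group
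\[\mathcal H\cong\Hom(\ker\delta_0,D)\oplus\Ext(\coker\delta_0,D).\]
We use the spectral sequence of the previous section over $\Z_p$. Its abutment $H^*(U,\Z_p)$ is free on $1$ and $w$ in degrees $i\le1$, and is killed by $p$ in degrees $i\ge2$. By \eqref{vanish}, no $d_r$ with $r\ge2$ hits the positions $(j,\mu)=(0,1)$ and $(1,-2)$.

The torsion of $\coker\delta_0$ lies in $E_2=E_\infty$ at $(0,1)$. This is a subgroup of the abutment, so its torsion is killed by $p$. The group $D$ is $E_2$ at $(1,-2)$. The only differential leaving it is $d_2$, whose target is free and whose kernel is a subquotient of the abutment in degree $g+1\ge2$. So the torsion of $D$ is this kernel, and is killed by $p$. It contains $w(\ker\delta_0)$, since $\ker\delta_0$ consists of permanent classes.

Thus the class of $w$ in $\mathcal H$ is torsion, and all torsion in $\mathcal H$ is killed by $p$. This gives (i). Under the hypothesis of (ii) the class is also divisible by $p$, so it vanishes.
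\end{proof}

\begin{proposition}\label{five}
Let $p\ge5$. If $g\notin G_p$, then $\cC_k(Z_g)$ over $\Z_p$ is independent of $k$. If $g\in G_p$, it depends only on whether $p$ divides $k+g-1$, and the two cases have different mod $p$ Betti numbers.
\end{proposition}

\begin{proof}
Consecutive maps $w$ in \eqref{zigzag} have source weights differing by $3$. By Lemma \ref{lift}(i), the zigzag therefore splits into pieces independent of $k$ and pieces with matrix
\[\begin{pmatrix}\delta&cw\\0&\delta\end{pmatrix},\qquad p\mid\mu.\]
If $cw$ is removable, row and column operations eliminate it. By Corollary \ref{wE2} and Lemma \ref{lift}(ii), this happens for every $c$ unless $g\in G_p$ and $l\equiv-g$. In that case $c\equiv k+g-1\pmod p$. If $c$ is a unit we may rescale it to $1$, and otherwise $cw$ is removable by Lemma \ref{lift}(i). On mod $p$ cohomology, the rank of the matrix is the sum of the ranks of the two maps $\delta$ and the rank of $cw$ on $E_2$. Corollary \ref{wE2} now gives the last claim.
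\end{proof}

\begin{proposition}\label{three}
Let $p=3$. Then $\cC_k(Z_g)$ over $\Z_3$ depends only on $k$ modulo $3$. Its mod $3$ Betti numbers for $k\equiv1-g$ differ from those for each of the other two residues.
\end{proposition}

\begin{proof}
The symmetry of $Z\otimes Z$ splits it as $\Lambda V\oplus[S^2V\to V]$. Write $g=2m+\eta$ with $\eta\in\{0,1\}$. By Lemma \ref{negligible}, we may replace $Z_g$ by its summand
\[\bar Z=[S^2V\to V]^{\otimes m}\otimes Z^{\otimes\eta}.\]
The module $S^2V$ has positive height, and so do all summands of its tensor multiples. In particular this holds for the terms of $\bar Z$ in levels below $m$.

Replacing $k$ by $k+3$ adds $3w$ to each entry $cw$. By Lemma \ref{lift}(i), this changes only the entries with $\mu=0$, and there $3w=\alpha\delta+\delta\alpha'$. Row and column operations undo the change provided that $w\alpha'=0$. The map $w\alpha'$ takes values in $H^2_{-5}$ of level $l-1$. This group is killed by $3$, and it vanishes if $l-1<m$ by \eqref{vanish}.

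The only remaining case is $\eta=1$ and $l=m+1$. There the incoming map $\delta$ restricts to $\pm\pi\colon V^{\otimes m}\otimes V\to V^{\otimes m}$. Since $w^2=0$, the sequence \eqref{Vles} gives $w=\delta\alpha''$. We may then take $\alpha=0$ and $\alpha'=3\alpha''$. This proves periodicity.

Now work modulo $3$, and write $h_W(z)$ for the Poincar\'e series of $W$. It suffices to distinguish the series $h_{\im\theta_k}$. The operator $\theta_k$ is $A_1$-linear up to sign. The class $x_1$ is injective on $H(T)$ for $T$ of height zero, and kills $H(T)$ for $T$ of positive height. The quotient $H(\bar Z)/x_1$ is finitely generated over $A_1/x_1$, whose series is $(1-z^4)h_{A_1}(z)$. So we may compute
\[\lim_{z\to1^-}h_{\im\theta_k}(z)/h_{A_1}(z)\]
on $x_1H(\bar Z)$, which amounts to deleting all summands of positive height.

As $V\otimes V=R\oplus S^2V$, what is left of $\bar Z$ is one of
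\[R,\qquad V,\qquad[V\xrightarrow{\pi}R],\qquad[R\xrightarrow{\iota}V],\]
starting in level $m$. The $A_1$-module $H(R)$ is free on $1$ and $w$, and $H(V)$ is free on $v$ and a class $u\in H^1_{-3}$. By \eqref{Vles} and Lemma \ref{rows}(ii), we have $\iota1=v$, $\pi u=\pm w$ and $wu=\pm x_1v$, while $w$, $\iota$ and $\pi$ vanish on the other generators. Up to signs, the non-zero part of $\theta_k$ is therefore
\[(c),\qquad(cx_1),\qquad\begin{pmatrix}cx_1&0\\1&c'\end{pmatrix},\qquad\begin{pmatrix}c&0\\1&c'x_1\end{pmatrix}\]
in the four cases, where $c=k-1-g-2m$ and $c'=c-2$. The limit above is the rank of this matrix. For even $g$ it is $0$ if $k\equiv1-g$, and $1$ otherwise. For odd $g$ it is $2$ if $k\equiv1-g$, and $1$ otherwise.
\end{proof}

\begin{proposition}\label{two}
For $g\ge1$, the group $H_i(C_k(\Sigma);\Z_2)$ is independent of $k\ge2i$.
\end{proposition}

\begin{proof}
We return to Proposition \ref{model}. Let $\cK$ be the cone of $\Omega$ on $(L,a\delta)$, and let $2\cK$ be the same complex with its differential doubled. The identity of $L$ and the map
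\[z\longmapsto\int_0^te^{2s\Omega}z\,ds=\sum_{j\ge0}\frac{2^jt^{j+1}}{j+1}\gamma_j(\Omega)z\]
define a chain map $2\cK\to C^*(U,L)$ over $\Z_2$.

Modulo $2$, the representation $L$ is trivial and has zero differential. So the mod $2$ homology of the target is $L\otimes H^*(U,\F_2)$, which is stable for $k\ge2i$. Up to terms lowering the degree in $L$, our map is the inclusion of $L\otimes\F_2\{1,w\}$, and the Bockstein is that of
\[H^*(U,\F_2)=\F_2[\lambda_0,\lambda_1,\dots],\qquad\lambda_0=w,\qquad\beta\lambda_s=\lambda_{s-1}^2\quad(s\ge1).\]
The latter has homology $\F_2\{1,w\}$. Hence the map is an isomorphism of Bockstein spectral sequences from the second page on. Those pages are determined by the homology of $\cK$, so it suffices to show that this homology is stable.

The homology of $(L,a\delta)$ is the free module $(\coker\delta\oplus\epsilon\ker\delta)[P]$. Since $(Y,\delta)$ is exact in positive degrees, $\Omega$ acts on it as $\omega$ except for the single extra term
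\[\epsilon P^{k-1}\longmapsto(k-1)P^{k-2}.\]
As $g\ge1$, there is a class $z_0\in Y$ with $\omega z_0=1$. Replacing the basis element $\epsilon P^{k-1}$ by $\epsilon P^{k-1}-(k-1)z_0P^{k-2}$ removes the extra term. The cone of $\omega$ has the form $\cK'[P]$, where $\cK'$ satisfies $q\le2i$, so it is stable for $k\ge2i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Combine \eqref{stable} and Lemma \ref{negligible} with Propositions \ref{five}, \ref{three} and \ref{two}. At $p=3$, Theorem \ref{CP} identifies the two residues with $3\nmid k+g-1$. We find that in the range $i\le k/2$, the group $H_i(C_k(\Sigma);\Z_p)$ is independent of $k$ if $p\nmid N_g$, and depends only on whether $p\mid k+g-1$ if $p\mid N_g$. Universal coefficients give (i).

In (ii), some prime $p\mid N$ divides exactly one of $k+g-1$ and $k'+g-1$. The mod $p$ Betti numbers then differ in a degree bounded in terms of $g$. Since $p\mid d$, the groups with $\Z/d$ coefficients up to that degree determine these Betti numbers.
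\end{proof}

\begin{remark}\label{examples}
The first two cases at $p=3$ can be checked by hand from Proposition \ref{model} and Lemma \ref{negligible}.

For the torus we have $\bar Z=Z$, and $\theta_k(u)=\pm w\pm(k-5)x_1v$ and $\theta_k(1)=\pm(k-4)w$. So for $k\ge6$, the class $x_1\in H_4(C_k(\R^2);\F_3)$ dies in the torus exactly when $3\mid k$. For $k=6$ this agrees with Napolitano's calculation \cite{Nap}. It also accounts for the exceptional behaviour of the prime $3$ found by Idrissi and Roca i Lucio \cite[Theorem B]{IR}.

For genus two we have $\bar Z=[S^2V\to V]$. Both $w$ and $x_1$ act as zero on $H(S^2V)$, so $x_1v$ is not in the image of $\delta$. The class $u$ has particle number $7$ and degree $6$, and $\theta_k(u)=\pm(k-8)x_1v$. Hence for $k\ge14$, the dimension of $H_7(C_k(\Sigma);\F_3)$ is larger by one when $k\equiv2\pmod3$ than otherwise, although $\chi(\Sigma)\equiv1\pmod3$.
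\end{remark}

\end{document}
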